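\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\ex}{\mathrm{e}}
\newcommand{\eps}{\epsilon}
\newcommand{\mg}{m_{\rm gh}}
\newcommand{\vev}[1]{\langle #1\rangle}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{\bf Gauge parameter dependence to all orders\\ in the Abelian Higgs model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The local Ward identity of the Abelian Higgs model defines a coupling $e$ which is independent of the gauge parameters $\xi$ and $\xi_A$. We compute the gauge dependence of the other parameters of this identity. First we express all counterterms, to all orders, through Landau gauge quantities. This sums the two highest powers of $\xi$ in the running of the Higgs expectation value and gives its complete three-loop term. We then show that the highest power of $\xi$ in every loop order is governed by the two-dimensional sine-Gordon model with $\beta^2=e^2\xi/4\pi$, the ghost mass being the mass of the lightest breather. For small $\xi_A$ the same model governs all powers of $\xi$ in the ghost mass and the expectation value. Its exact solution yields $\xi_A\,m\,e\vev{\varphi}=\mg^2\,\pi\nu/\sin\pi\nu$ with $\nu=e^2\xi/(32\pi^2-e^2\xi)$, to all orders of perturbation theory, up to relative corrections of order $e^2\xi_A$ times logarithms.
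\end{abstract}

\section{Introduction}

The Green functions of a gauge theory depend on the parameters of the gauge fixing, while the S-matrix does not \cite{BRS}. The dependence is described by the Nielsen identities \cite{Nielsen}, which can be included in the Slavnov-Taylor identity by giving the gauge parameters a BRS variation \cite{PS}. H\"au{\ss}ling and Kraus applied this method to the Abelian Higgs model \cite{HK}. They proved that on-shell conditions are compatible with the enlarged identity, and that the coupling which appears in the local Ward identity is independent of $\xi$. The 't~Hooft parameter $\xi_A$ was included in \cite{HKa}, and the standard model with its unstable particles was treated in \cite{GG}.

These results say which quantities are gauge independent. For the others they give differential equations whose coefficients are new Green functions, to be computed order by order. This concerns the Ward operator itself, since it contains the Higgs expectation value and the parameter $\xi_A$, which is fixed by the ghost mass. To our knowledge, explicit results for general $\xi$ and $\xi_A$ end at two loops, both for the running of the expectation value \cite{SSV} and for the effective potential \cite{MP}. At $\xi_A=0$ the ghosts are free and the equations are integrated by the Landau-Khalatnikov-Fradkin (LKF) transformation \cite{LKF,DM}. In that gauge, however, the broken phase has infrared divergences (see \cite{EGK} for their treatment in the effective potential).

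Here we obtain all-order results with interacting ghosts. In polar variables the 't~Hooft gauge condition is a sine-Gordon equation with a random source, and to such equations the dimensional reduction of Parisi and Sourlas applies \cite{PaSo}. The idea of using this reduction for pure gauge modes is due to Hata and Kugo \cite{Hata}. Kondo used it to relate compact QED to the two-dimensional $O(2)$ model \cite{Kondo}. Those papers are concerned with confinement. We show that in the Higgs phase the reduction computes a precisely defined part of the renormalized perturbation series. That part is then summed with the known exact results for the sine-Gordon model \cite{DdV,Zam,LZ}.

Section 2 defines the model and states the results. In section 3 we integrate over the gauge orbits, which also reproduces the main result of \cite{HK}. The counterterms are determined in section 4. Section 5 contains the reduction to the sine-Gordon model, and section 6 the closed expressions for the parameters of the Ward identity. Appendix A gives the form of dimensional reduction that we need, and appendix B the diagrams for the three-loop result.

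\section{The Abelian Higgs model}

We work in Euclidean space of dimension $d=4-2\eps$, with $\overline{\rm MS}$ scale $\mu$. In $d$-dimensional expressions a factor $\tilde\mu^\eps$, where $\tilde\mu^2=\mu^2\ex^{\gamma_E}/4\pi$, is understood with each explicit $e$. The Higgs field $\varphi_1$, the would-be Goldstone field $\varphi_2$ and the external fields $\hat\varphi_i$ of \cite{KS,HK} are combined into
\begin{equation}
\varphi=\varphi_1-\hat\xi_A\frac me+i\varphi_2\,,\qquad
u=\xi_A\frac me-\hat\varphi_1-i\hat\varphi_2\,.
\end{equation}
The action, including counterterms, is
\begin{align}
S=\int\Big\{&\frac14(\partial_\mu A_{0\nu}-\partial_\nu A_{0\mu})^2
+\frac12|(\partial_\mu-ie_0A_{0\mu})\varphi_0|^2
+\frac{\lambda_0}8(|\varphi_0|^2-v_0^2)^2\nonumber\\
&+\frac\xi2B^2+iB\big(-\partial A+e\,{\rm Im}(u^*\varphi)\big)
+\bar c\big(-\partial^2+e^2{\rm Re}[u^*(\varphi+xu)]\big)c\Big\}
\label{action}
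\end{align}
with
\begin{equation}
A_0=\sqrt{Z_A}\,A\,,\qquad \varphi_0=\sqrt Z\,(\varphi+xu)\,.
\end{equation}
We take from \cite{KS,SSV} that $e_0,\lambda_0,v_0,Z_A,Z,x$ can be chosen such that all Green functions of $A,\varphi,B,c,\bar c$ are finite, for arbitrary $u$.

The tree form of the local Ward identity for the vertex functional is
\begin{align}
&\Big(e\,w-\partial_\mu\frac{\delta}{\delta A_\mu}\Big)\Gamma=-i\partial^2B\,,\label{ward}\\
&w=-\varphi_2\frac\delta{\delta\varphi_1}
+\Big(\varphi_1-\hat\xi_A\frac me\Big)\frac\delta{\delta\varphi_2}
-\hat\varphi_2\frac\delta{\delta\hat\varphi_1}
+\Big(\hat\varphi_1-\xi_A\frac me\Big)\frac\delta{\delta\hat\varphi_2}\,.\nonumber
\end{align}
It is equivalent to $e_0A_0=eA$, and following \cite{HK} we impose it. The condition $\vev{\varphi_1}=0$ fixes
\begin{equation}
-\hat\xi_A=\vev\Phi\,,\qquad \Phi\equiv e\varphi/m\,.
\end{equation}
By $m$, $m_H$ and $\mg$ we denote the pole masses of the vector, the Higgs particle and the ghost. In the tree approximation $\hat\xi_A=-1$, $\mg^2=\xi_Am^2$ and $\lambda=e^2m_H^2/m^2$. Unless stated otherwise, $\hat\varphi_i=0$, $\xi_A>0$, and $e,\lambda,Z,x$ are defined by minimal subtraction.\footnote{In \cite{HK} the field $\varphi_2$ has a normalization of its own, which introduces a parameter $z$ into $w$. Our $\xi_A$ then corresponds to $z\xi_A$.} We abbreviate
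\begin{equation}
\alpha=\frac{e^2}{16\pi^2}\,,\qquad \bar\lambda=\frac{\lambda}{16\pi^2}\,,\qquad
g=\alpha\xi\,,\qquad \nu=\frac g{2-g}\,,
\end{equation}
with dimensionless $e$ and $\lambda$. The following three statements, understood as identities of formal power series, are the results of this paper.

\medskip\noindent
(I) The only gauge dependent renormalization constants are $Z$ and $x$. To all orders they are given in terms of Landau gauge quantities by (\ref{Z}) and (\ref{x}) below.

\medskip\noindent
(II) At fixed $m,m_H,\xi_A,\mu$, the Green functions of $eA$ and $\Phi$ and the ghost propagator are power series in $\alpha$ and $g$. Thus the coefficient of $e^{2n}$ is a polynomial in $\xi$ of degree at most $n$. For the ghost propagator, and for Green functions of $\Phi$ at coplanar points, the terms $(e^2\xi)^n$ form the perturbation series of the sine-Gordon model with $\beta^2=4\pi g$.

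\medskip\noindent
(III) The parameters of the Ward operator satisfy
\begin{align}
\Phi_L\,\xi_Am^2&=F(g)\,\mg^2\Big(\frac\mu\mg\Big)^g\,(1+\rho_1)\,,\label{main1}\\
-\hat\xi_A\,\xi_Am^2&=\frac{\pi\nu}{\sin\pi\nu}\,\mg^2\,(1+\rho_2)\,.\label{main2}
\end{align}
Here $\Phi_L=1+O(\alpha)$ is the value of $\vev\Phi$ in the Landau gauge $\xi=0$, $\xi_A\to0$, and
\begin{equation}
F(g)=(2\ex^{\gamma_E})^g\,C^{2-g}\,\frac{\Gamma(1+g/2)}{\Gamma(1-g/2)}\,,\qquad
C=\frac{\Gamma(\frac12+\frac\nu2)\,\Gamma(1-\frac\nu2)}{\sqrt\pi}\,.\label{F}
\end{equation}
The $\rho_i$ are \emph{remainders}. By this we mean power series in $\alpha$ and $g$ with two properties:
\begin{itemize}
\item[(a)] they vanish at $\alpha=0$, for every $\xi_A>0$;
\item[(b)] each coefficient is $O(\xi_A|\ln\xi_A|^k)$ for some $k$, as $\xi_A\to0$ at fixed $m,m_H,\mu$.
\end{itemize}
By (a), the closed expressions are exact for the highest power of $\xi$ in every order, at arbitrary masses. By (b), they are exact for all powers of $\xi$ in the limit of a light ghost. Note that $g$ and the product $-\hat\xi_A\xi_Am^2=e^2u\vev\varphi$ are unchanged by a finite rescaling of $A$ or $\varphi$. Hence (\ref{main2}) also holds with on-shell residues.

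\section{Integration over the gauge orbits}

This section is the Faddeev-Popov construction written in polar variables,
\begin{equation}
\varphi_0=v_0(1+h)\,\ex^{i\theta}\,,\qquad e_0A_{0\mu}=V_\mu+\partial_\mu\theta\,,\qquad B=e\,b\,.
\end{equation}
The substitution is local and invertible as a power series. In dimensional regularization its Jacobian is one, and it leaves the Green functions unchanged if it is also made in the inserted fields \cite{tHV}. With $m_0=e_0v_0$ and $m_{H0}^2=\lambda_0v_0^2$, the action becomes
\begin{align}
S&=S_U+\int\Big\{\frac{e^2\xi}2b^2+ib\,{\cal F}+\bar c\,{\cal F}'c\Big\}\,,\label{polar}\\
S_U&=\frac1{e_0^2}\int\Big\{\frac14(\partial_\mu V_\nu-\partial_\nu V_\mu)^2
+\frac{m_0^2}2\big[(\partial h)^2+(1+h)^2V^2\big]
+\frac{m_0^2m_{H0}^2}8(2h+h^2)^2\Big\}\,,\nonumber
\end{align}
where
\begin{equation}
{\cal F}=-\partial^2\theta-\partial V+M_0^2(1+h)\sin\theta\,,\qquad
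{\cal F}'=-\partial^2+M_0^2(1+h)\cos\theta\,.
\end{equation}
We have used $e_0A_0=eA$. The mass $M_0$ and the renormalized field involve one and the same constant:
\begin{equation}
M_0^2=K\xi_Am^2\,,\qquad \Phi=K(1+h)\,\ex^{i\theta}-x\xi_A\,,\qquad K=\frac{ev_0}{m\sqrt Z}\,.\label{K}
\end{equation}

Let $\eta$ be Gaussian white noise with $\E\,\eta(y)\eta(y')=e^2\xi\,\delta(y-y')$. Then $\exp(-\frac12e^2\xi\int b^2)=\E\exp(i\int b\eta)$. At fixed $V,h,\eta$ the action is therefore linear in $b$ and $\bar c$. Its only propagators are $\vev{\theta\,ib}$ and $\vev{c\bar c}$, both equal to $1/(p^2+M_0^2)$, and every vertex has exactly one leg $b$ or $\bar c$.

Follow these legs from vertex to vertex. One either arrives at an inserted field or runs into a closed cycle. A cycle of $\theta b$ lines has the same vertices as a ghost cycle, because ${\cal F}'=\delta{\cal F}/\delta\theta$, and the opposite sign. So all cycles cancel. The remaining trees sum to the iterative solution $\theta[V,h,\eta]$ of
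\begin{equation}
-\partial^2\theta+M_0^2(1+h)\sin\theta=\eta+\partial V\,.\label{sde}
\end{equation}
For any product $O$ of fields we obtain
\begin{align}
\vev{O(eA,\Phi)}&=\big\langle\,\E\;O\big(V+\partial\theta,\;K(1+h)\ex^{i\theta}-x\xi_A\big)\big\rangle_U\,,\label{rep}\\
\vev{c(y)\bar c(y')}&=\big\langle\,\E\;\delta\theta(y)/\delta\eta(y')\big\rangle_U\,,\label{repc}
\end{align}
where $\vev{\dots}_U$ is the average with the unitary gauge action $S_U$. All lines are massive, so there are no infrared divergences.

In the classical approximation $\theta=(\eta+\partial V)/(p^2+\xi_Am^2)$ and $\vev{\partial V\,\partial V}_U=e^2p^2/m^2$. This gives the usual propagator $\vev{\varphi_2\varphi_2}=(p^2+\xi m^2)/(p^2+\xi_Am^2)^2$.

In higher orders, (\ref{rep}) shows that the transverse propagator of $eA$ is that of $V$. The Higgs pole comes from graphs which are reducible in an $h$ line, so it is the pole of $\vev{hh}_U$. Since $S_U$ contains no gauge parameter, the relation between $(e_0,m_0,m_{H0})$ and $(e,m,m_H)$ is gauge independent, whether $A$ is normalized minimally or on shell. This is the result of \cite{HK,HKa}.

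\section{Gauge parameter dependence of the counterterms}

It remains to find $Z$ and $x$, whose dependence on $\xi$ is not restricted by the algebraic analysis of \cite{HK}. Minimal counterterms of dimension zero are independent of the masses and of $u$. In this section we may therefore set $v_0=0$ and expand around $u=0$. Let
\begin{equation}
D(y)=\frac{\Gamma(1-\eps)}{4\pi^{2-\eps}(y^2)^{1-\eps}}\,,\qquad
\tau=\Gamma(1-\eps)\,(\pi\tilde\mu^2y^2)^\eps\,.
\end{equation}
$D$ is the free massless propagator. We write the renormalized Landau gauge propagator in $d$ dimensions as
\begin{equation}
\vev{\varphi(y)\varphi^*(0)}_{\xi=0}=2D(y)f(\tau)\,.
\end{equation}
By dimensional analysis the $n$-loop term of $f$ is a polynomial of degree $n$ in $\tau$, with coefficients depending on $\eps$.

At $u=0$ the LKF transformation \cite{LKF} states that the bare propagator is the one of the Landau gauge multiplied by
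\begin{equation}
\exp\Big(e^2\xi\int\!\frac{d^dp}{(2\pi)^d}\,\frac{\ex^{ipy}-1}{p^4}\Big)=\ex^{-g\tau/\eps}\,.\label{lkf}
\end{equation}
Since $\tau=1+O(\eps)$, this implies the known relations
\begin{equation}
Z=Z_L\,\ex^{-g/\eps}\,,\qquad
\vev{\varphi(y)\varphi^*(0)}=2D(y)f(\tau)\,\ex^{g(1-\tau)/\eps}\,,\label{Z}
\end{equation}
where $Z_L$ is the Landau gauge constant.

To obtain $x$ we compute $\vev\varphi$ to first order in $u(y)$, with $\psi=\varphi+xu$ as integration variable. Then $u$ occurs only in the vertices $ieB\,{\rm Im}(u^*\psi)$ and $e^2\bar c\,{\rm Re}(u^*\psi)c$. The second one gives a free ghost loop proportional to $D(0)=0$. For the first one we use the Ward identity at $u=0$. It says that an insertion of $iB(y')$ performs an infinitesimal gauge transformation with parameter $D(\,\cdot-y')$. The variation of the field at $y'$ itself is again proportional to $D(0)$. Using charge conservation we find
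\begin{align}
\vev{\psi(y)}&=-ie^2\int d^dy'\,D(y-y')\,\vev{\psi(y)\,{\rm Im}(u^*\psi)(y')}\nonumber\\
&=\frac{e^2}2\int d^dy'\,D(y-y')\,\vev{\psi(y)\psi^*(y')}\,u(y')\,.
\end{align}
Hence $x$ is fixed by the requirement that
\begin{equation}
e^2D(y)^2f(\tau)\,\ex^{g(1-\tau)/\eps}-x\,\delta(y)
\end{equation}
be finite as a distribution. For $y\ne0$ the first term is finite and behaves like $|y|^{-4}$ times logarithms. Its poles are therefore those of its integral over any ball around the origin. We choose the ball $\tau\le1$, whose radius has a finite nonzero limit as $\eps\to0$. After the angular integration,
\begin{equation}
e^2D(y)^2\,d^dy=\frac{2\alpha\tau}{1-\eps}\,\frac{d|y|}{|y|}=\frac{\alpha\,d\tau}{\eps(1-\eps)}\,.
\end{equation}
Thus, to all orders,
\begin{equation}
x=\text{pole part of}\quad\frac{\alpha}{\eps(1-\eps)}\int_0^1d\tau\,f(\tau)\,\ex^{g(1-\tau)/\eps}\,.\label{x}
\end{equation}
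This proves (I). The $n$-loop counterterm in any gauge requires only the Landau gauge propagator through $n-1$ loops.

Let $x_1$ be the residue of $x$ at $\eps=0$, and let $N=\alpha\partial_\alpha+\bar\lambda\partial_{\bar\lambda}$, taken at fixed $\xi$, count the loops. We differentiate $\varphi=\varphi_0/\sqrt Z-xu$ with respect to $\mu$ at fixed bare parameters. The result is finite. The only term of order $\eps^0$ involving $x$ comes from the part $-2\eps N$ of $\mu\,d/d\mu$ acting on $x_1/\eps$. Therefore
\begin{equation}
\mu\frac{d\vev\varphi}{d\mu}=-\gamma\vev\varphi+\gamma_x\,u\,,\qquad
\gamma=\gamma_L+g\,,\qquad \gamma_x=2Nx_1\,,
\end{equation}
with $\gamma_L=\mu\,d\ln\sqrt{Z_L}/d\mu$. The function $\hat\gamma$ of \cite{SSV} is $\xi\xi'\gamma_x$, where $\xi\xi'$ plays the role of $\xi_A$.

Appendix B gives
\begin{equation}
f=1+\frac\alpha\eps\Big(\frac{3-2\eps}{1-2\eps}\,\tau-3\Big)+\text{two loops}\,.\label{f1}
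\end{equation}
We insert this into (\ref{x}) and use
\[
\int_0^1d\tau\,\tau^j\frac{(1-\tau)^k}{k!}=\frac{j!}{(j+k+1)!}\,,\qquad
\frac{3-2\eps}{(1-\eps)(1-2\eps)}=\frac4{1-2\eps}-\frac1{1-\eps}\,.
\]
The residue is
\begin{equation}
x_1=\sum_{k\ge0}g^k\Big[\frac{\alpha}{(k+1)!}
+\alpha^2\Big(\frac{2^{k+3}-1}{(k+2)!}-\frac3{(k+1)!}\Big)\Big]+\dots
\end{equation}
Applying $2N$ and summing over $k$ yields
\begin{equation}
\gamma_x=2\alpha\,\ex^{g}\Big[1+\alpha\Big(4\,\frac{\ex^g-1}g-3\Big)\Big]+\dots\label{tower}
\end{equation}
At $n$ loops this contains the powers $\xi^{n-1}$ and $\xi^{n-2}$ exactly. The omitted terms have degree at most $n-3$. With the two-loop term of $f$ from appendix B we obtain the complete result through three loops:
\begin{equation}
\gamma_x=2\alpha\Big[1+\alpha(1+\xi)
+\alpha^2\Big(\frac{\xi^2}2+3\xi+6\zeta(3)-\frac{41}4\Big)-\frac94\bar\lambda^2\Big]\,.\label{three}
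\end{equation}
The one- and two-loop terms agree with the diagrammatic calculation of \cite{SSV}.

\section{Reduction to the sine-Gordon model}

According to (\ref{K}), (\ref{Z}) and (\ref{x}),
\begin{equation}
K=K_L\,\ex^{g/2\eps}\,,\qquad x=\alpha\cdot(\text{power series in }\alpha,g)\,,\label{Kx}
\end{equation}
where $K_L=1+O(\alpha)$ is gauge independent. In (\ref{rep}) and (\ref{repc}), each contraction of the noise gives a factor $g$. Since $1/e_0^2$ multiplies all of $S_U$, each average of fields $V,h$ is a power series in $\alpha$ without constant term. So the renormalized Green functions are power series in $\alpha$ and $g$, which is the first part of (II).

We shall compare them with the two-dimensional model
\begin{equation}
S_{\rm SG}=\int d^2y\,\Big\{\frac12(\partial\sigma)^2-\frac{M^2}{\beta^2}\,{:}\cos\beta\sigma{:}\Big\}\,,
\qquad \beta^2=4\pi g\,.\label{SG}
\end{equation}
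The colons denote normal ordering with respect to a free field of mass $\mu$ \cite{Coleman}. Let $m_1$ be the pole mass of $\sigma$.

\subsection{The highest powers of $\xi$}

The terms $(e^2\xi)^n$ are obtained by setting $\alpha=0$ at fixed $g$. Then $V=h=0$, $x=0$, and
\begin{equation}
\Phi=\ex^{g/2\eps}\,\ex^{i\theta}\,,\qquad M_0^2=\ex^{g/2\eps}\,\xi_Am^2\,.\label{lead}
\end{equation}
By appendix A, averages over the solution of (\ref{sde}) at points of a $(d-2)$-plane equal the Green functions of the $(d-2)$-dimensional theory with action
\begin{equation}
\frac{4\pi}{e^2\xi}\int d^{d-2}y\,\Big\{\frac12(\partial\theta)^2-M_0^2\cos\theta\Big\}\,.\label{red}
\end{equation}
In this theory the self-contraction of a free field $\theta$ of mass $\mu$ is
\begin{equation}
\frac{e^2\xi}{4\pi}\int\!\frac{d^{d-2}k}{(2\pi)^{d-2}}\,\frac1{k^2+\mu^2}
=g\,\ex^{\gamma_E\eps}\,\Gamma(\eps)=\frac g\eps+O(\eps)\,.
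\end{equation}
The factors $\ex^{g/2\eps}$ in (\ref{lead}), which were dictated by renormalization in four dimensions, are thus exactly those of normal ordering. Massive two-dimensional graphs without self-contractions converge, so we can let $\eps\to0$. With $\theta=\beta\sigma$ and $M^2=\xi_Am^2$ we find, for distinct coplanar points,
\begin{equation}
\vev{\Phi(y_1)\cdots\Phi^*(y_n)}\big|_{\alpha=0}
=\vev{{:}\ex^{i\beta\sigma(y_1)}{:}\cdots{:}\ex^{-i\beta\sigma(y_n)}{:}}_{\rm SG}\,.\label{corr}
\end{equation}
For $n\le3$ coplanarity is no restriction.

By (\ref{repc}), the ghost propagator at momentum $k$ is the linear response of $\E\,\theta$ to a shift $\eta\to\eta+j$ with $j\propto\ex^{iky}$. We choose the plane to contain $k$. The shift then adds $-j\theta$ to the bracket in (\ref{red}), and the response is $\beta^{-2}\vev{\theta\theta}$. Hence
\begin{equation}
\vev{c\,\bar c}(k^2)\big|_{\alpha=0}=\vev{\sigma\sigma}_{\rm SG}(k^2)\,.\label{ghost}
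\end{equation}
This completes the proof of (II).

\subsection{All powers of $\xi$}

We now keep all orders in $\alpha$ and show that there are remainders $\rho,\rho'$ with
\begin{equation}
\vev\Phi=\Phi_L\,\vev{{:}\cos\beta\sigma{:}}_{\rm SG}\,(1+\rho)\,,\qquad
\mg^2=m_1^2\,(1+\rho')\,,\qquad M^2=\Phi_L\,\xi_Am^2\,.\label{match}
\end{equation}
Property (a) follows from (\ref{corr}) and (\ref{ghost}). For property (b) we use the local action (\ref{polar}) and treat the term $i\,\partial_\mu b\,V_\mu$ as a vertex. As $\xi_A\to0$, the fields $V,h$ are heavy and $\theta,b,c,\bar c$ are light.

The large mass expansion \cite{Smirnov} gives the asymptotic series of a dimensionally regularized graph as a sum over hard subgraphs. These contain all heavy lines, and their components are one-particle irreducible in the light lines. They are Taylor expanded in $M_0^2$ and in their external momenta. The hard subgraphs therefore add up to a local action for the light fields, and to a local operator replacing $\Phi$.

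Assign dimension 0 to $\theta$ and $c$, dimension 1 to a derivative, and dimension 2 to $b$, $\bar c$ and $M_0^2$. The light propagators are homogeneous under this scaling. For momenta of order $M$, a vertex of dimension $n$ thus costs a factor $M^{n-4}$ and an operator of dimension $n$ a factor $M^n$, up to logarithms. All dimensions are even. So we need the hard vertices with $n\le4$, which we classify by their order in $M_0^2$.

\emph{Order zero.} The light fields couple to the heavy ones only through $i\,\partial_\mu b\,V_\mu$, and there is no propagator $\vev{bb}$. A hard vertex therefore contains at least two factors $\partial b$ and has $n\ge6$. In particular, the coefficient $e^2\xi$ of $b^2$ is not corrected.

\emph{First order.} The subgraph contains exactly one vertex $M_0^2(1+h)(ib\sin\theta+\bar cc\cos\theta)$. Within the subgraph, its legs $b,\bar c,c$ could only be contracted with this same vertex, which gives a vanishing massless tadpole. They are therefore external, and they already make $n=4$. The remaining factor $(1+h)\ex^{\pm i\theta}$ is replaced by $\kappa\,\ex^{\pm i\theta}$, where
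\begin{equation}
\kappa=\vev{(1+h)\,\ex^{i\theta}}\big|_{M_0=0}
\end{equation}
in dimensional regularization. By charge conjugation $\kappa$ is the same for both signs. The parameter $\xi$ occurs only in the propagator $\vev{\theta\theta}=e^2\xi/p^4$. Such a line would begin and end at the only vertex with $\theta$ legs, and gives zero. So $\kappa$ is independent of $\xi$.

\emph{Second order.} A vertex with $n\le4$ is $M_0^4$ times a function of $\theta$ alone. The action (\ref{polar}) is invariant, order by order in $M_0^2$, under the BRS transformation $s\theta=c$, $s\bar c=-ib$, with all other fields inert. This symmetry is linear, so the hard vertices inherit it. Hence the function of $\theta$ is constant. Higher orders in $M_0^2$ have $n\ge6$.

Finally, the dimension zero part of the operator $(1+h)\ex^{i\theta}$ is given by the same hard graphs as above, and equals $\kappa\,\ex^{i\theta}$. The term $x\xi_A$ in $\Phi$ is of order $\xi_A$. Up to relative corrections $O(\xi_A|\ln\xi_A|^k)$ we are thus left with the theory of section 5.1, with (\ref{lead}) replaced by
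\begin{equation}
\Phi\to K_L\kappa\;\ex^{g/2\eps}\,\ex^{i\theta}\,,\qquad
M_0^2\to K_L\kappa\;\ex^{g/2\eps}\,\xi_Am^2\,.
\end{equation}
At $\xi=0$ this says that $\vev\Phi\to K_L\kappa$ as $\xi_A\to0$, for each coefficient of the Laurent series in $\eps$. Hence $K_L\kappa$ is finite and equals $\Phi_L$. The reduction of section 5.1 now gives the first relation in (\ref{match}).

It also shows that the inverse propagators of the ghost and of $\sigma$ differ by $O(M^4|\ln M|^k)$ at momenta of order $M$. Every cut through a ghost self energy graph which separates its two ends contains at least two lines. The disc $|k^2|\le2M^2$ therefore lies below all thresholds. There the parametric integrals are analytic and are bounded as for Euclidean momenta, so the estimate holds on this disc. Solving for the zero near $k^2=-M^2$ order by order gives the second relation in (\ref{match}).

\section{The parameters of the local Ward identity}

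We quote two exact results for the sine-Gordon model. Write the interaction as $-2\mu_Z\cos\beta\sigma$, with the operator normalized by $\vev{\cos\beta\sigma(y)\cos\beta\sigma(0)}\simeq\frac12|y|^{-2g}$ at short distances. For $0<g<1$ the particle of $\sigma$ is the lightest breather. Its mass \cite{Zam} and the vacuum energy density ${\cal E}$ \cite{DdV} obey
\begin{equation}
\mu_Z=\frac{\Gamma(g/2)}{\pi\,\Gamma(1-g/2)}\Big(\frac{Cm_1}4\Big)^{2-g}\,,\qquad
{\cal E}=-\frac{m_1^2}{8\sin\pi\nu}\,,\label{exact}
\end{equation}
with $C$ from (\ref{F}). These are the formulas collected in \cite{LZ}, where $\beta^2$ and $\xi$ stand for our $g/2$ and $\nu$, after elimination of the soliton mass $m_1/(2\sin\frac{\pi\nu}2)$. As in \cite{DdV,LZ}, their expansion in $g$ is identified with the perturbation series of the model.

The two-point function of ${:}\ex^{\pm i\beta\sigma}{:}$ behaves at short distances like $\exp[2gK_0(\mu|y|)]\simeq(\mu|y|\ex^{\gamma_E}/2)^{-2g}$. Comparison with (\ref{SG}) gives
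\begin{equation}
2\mu_Z=\frac{M^2}{4\pi g}\Big(\frac{\mu\,\ex^{\gamma_E}}2\Big)^{-g}\,,
\qquad\text{hence}\qquad M^2=F(g)\,m_1^{2-g}\mu^g\,.\label{Mm}
\end{equation}
In particular ${\cal E}\propto(M^2)^{1+\nu}$. Using $g(1+\nu)=2\nu$ we find
\begin{equation}
M^2\vev{{:}\cos\beta\sigma{:}}_{\rm SG}=-\beta^2M^2\frac{\partial{\cal E}}{\partial M^2}
=-4\pi g(1+\nu)\,{\cal E}=\frac{\pi\nu}{\sin\pi\nu}\,m_1^2\,.\label{cos}
\end{equation}
Inserting (\ref{match}) into (\ref{Mm}) and (\ref{cos}) proves (\ref{main1}) and (\ref{main2}), and with them (III).

The lowest orders can be checked without integrability. The self energy graphs of $\sigma$ with both external lines at one vertex sum to $M^2\vev{{:}\cos\beta\sigma{:}}$. The first other graph is the sunset. On shell it shifts $m_1^2$ by
\begin{equation}
-\frac{\beta^4M^2}{6\,(2\pi)^2}\int_0^\infty dr\,r\,I_0(r)K_0(r)^3=-\frac{\pi^2g^2}{24}M^2\,,
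\end{equation}
the integral being $\pi^2/16$ \cite{BBBG}. This agrees with $\pi\nu/\sin\pi\nu=1+\pi^2g^2/24+O(g^3)$. In the full theory at one loop, the only ghost self energy graph with two ghost vertices is $h$ exchange. Its pole is cancelled by $x=\alpha/\eps$, and it leaves
\begin{equation}
\rho_2=-\alpha\,\xi_A\int_0^1dt\,\ln\frac{t\,m_H^2+(1-t)^2\mg^2}{\mu^2}+\text{two loops}\,.
\end{equation}
So the order $\alpha\xi_A$ of the remainder cannot be improved.

We draw three consequences. First, the singularity of $\pi\nu/\sin\pi\nu$ closest to $g=0$ is the pole at $g=1$. The series of highest powers in (\ref{main2}) therefore converges, with radius $16\pi^2$ in the variable $e^2\xi$.

Second, dividing (\ref{main2}) by (\ref{main1}) gives the expectation value itself:
\begin{equation}
-\hat\xi_A=\Phi_L\,\frac{\pi\nu}{F(g)\sin\pi\nu}\Big(\frac\mg\mu\Big)^{g}\;\frac{1+\rho_2}{1+\rho_1}\,.
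\end{equation}
All logarithms which diverge order by order as $\xi_A\to0$ thus sum to the power laws $\mg^2\propto\xi_A^{1+\nu}$ and $\vev\varphi\propto\xi_A^{\nu}$, with known amplitudes. The vanishing of $\vev\varphi$ for $\xi>0$ is in accord with the lattice result of Kennedy and King \cite{KK}.

Third, we can evaluate the highest powers of $\xi$ in $\hat\xi_A$ when the Higgs residue is normalized to one, as in \cite{HK}. Let $m_H<2m$ and $m_H<2\mg$, so that the pole is isolated. In lowest order $\vev{hh}_U=(e/m)^2/(k^2+m_H^2)$. By (\ref{rep}), the residue of $\vev{\varphi_1\varphi_1}$ at $\alpha=0$ is then $R(-m_H^2)^2$, where $R(k^2)$ is the linear response of $\E\,K(1+h)\cos\theta$ to $h\propto\ex^{iky}$. The on-shell parameter is
\begin{equation}
-\hat\xi_A^{\rm os}=\vev\Phi/R(-m_H^2)\,.
\end{equation}
Appendix A applies to the potential $-M_0^2(1+h)\cos\theta$ if the plane contains $k$. With ${\cal O}={:}\cos\beta\sigma{:}$ and $\Lambda=M^2/\beta^2$ it gives
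\begin{equation}
R(k^2)=\vev{\cal O}+\Lambda\int d^2y\,\ex^{iky}\,\vev{{\cal O}(y){\cal O}(0)}_{\rm conn}\,.
\end{equation}
At $k=0$ this is $\partial_\Lambda(\Lambda\vev{\cal O})=(1+\nu)\vev{\cal O}$. The term of order $k^2$ follows from the $c$-theorem sum rule \cite{Cardy}. For a massive flow from $c=1$, driven by an operator of scaling dimension $g$, it reads
\begin{equation}
3\pi(2-g)^2\Lambda^2\int d^2y\,y^2\,\vev{{\cal O}(y){\cal O}(0)}_{\rm conn}=1\,.
\end{equation}
We replace $\ex^{iky}$ by $1-k^2y^2/4$ and use $2-g=2/(1+\nu)$ and $\Lambda\vev{\cal O}=(1+\nu)m_1^2/(8\sin\pi\nu)$. The result is
\begin{equation}
-\hat\xi_A^{\rm os}\big|_{\alpha=0}=\Big(1-\frac g2\Big)
\Big[1-\frac{\sin\pi\nu}{6\pi}\,\frac{m_H^2}{\mg^2}+O\Big(\frac{m_H^4}{\mg^4}\Big)\Big]\,.
\end{equation}
For $m_H/\mg\to0$ the highest powers of $\xi$ therefore cancel in every order beyond one loop.

\section{Conclusions}

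The enlarged Slavnov-Taylor identity shows that the coupling in the local Ward identity is gauge independent. We have supplemented this with the explicit gauge dependence of the remaining parameters. For the counterterms the answer (\ref{Z}), (\ref{x}) is complete and holds for all $\xi$ and $\xi_A$. It extends the two-loop running of the expectation value in this model to three loops, and its two highest powers of $\xi$ to all loops. For the finite parameters, (\ref{main1}) and (\ref{main2}) sum every term which is not suppressed by $e^2\xi_A$. The functions that appear depend only on $e^2\xi$, with the coupling $e$ of the Ward identity.

The results are perturbative, and we make no claim about other solutions of (\ref{sde}), that is, about Gribov copies. On the line $\xi_A=\xi$ the results of section 4 apply without restriction, but the remainders in (III) are of the same order as $g$ and must be kept. Unlike the algebraic method, our derivation uses an invariant regularization. It also uses that the gauge group is abelian, so an extension to the standard model would require further work.

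\appendix
\section*{Appendix A}
\setcounter{section}{1}\setcounter{equation}{0}

We give the perturbative argument of Parisi and Sourlas \cite{PaSo} in the form used above. Split $y=(y_\parallel,y_\perp)$ with $y_\perp\in\mathbb R^2$, and let the potential $U(\theta,y_\parallel)=\frac12M_0^2\theta^2+W(\theta,y_\parallel)$ be independent of $y_\perp$. By section 3, averages over the iterative solution of $-\partial^2\theta+U'=\eta$ are generated by the action
\begin{equation}
\int\Big\{\frac{e^2\xi}2b^2+ib\,(-\partial^2\theta+U')+\bar c\,(-\partial^2+U'')c\Big\}\,.
\end{equation}
Introduce Grassmann coordinates with $\int d^2\zeta\,\zeta\bar\zeta=1$, and set $\Theta=\theta+\bar\zeta c+\bar c\zeta+i\zeta\bar\zeta b$. The interaction is then $\int d^dy\,d^2\zeta\,W(\Theta,y_\parallel)$. With $\Delta=1/(p^2+M_0^2)$, the propagator of $\Theta$ is $e^2\xi\Delta^2+(\zeta-\zeta')(\bar\zeta-\bar\zeta')\Delta$. In position space it reads
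\begin{equation}
\frac{e^2\xi}{4\pi}\int_0^\infty\!\frac{dt}{(4\pi t)^{(d-2)/2}}
\exp\Big(-tM_0^2-\frac{(y-y')^2}{4t}+\frac{(\zeta-\zeta')(\bar\zeta-\bar\zeta')}{e^2\xi\,t}\Big)\,.
\end{equation}
Consider a graph without vacuum components, with $n$ internal vertices and with all external points at $y_\perp=\zeta=\bar\zeta=0$. At fixed parameters $t$, the exponent depends on $y_\perp$ and on $\zeta,\bar\zeta$ through the same $n\times n$ matrix $L$. This is the Laplacian of the graph with weights $1/t$, restricted to the internal vertices. The $y_\perp$ integrals give $(4\pi)^n/\det L$, and the Grassmann integrals give $\det L/(e^2\xi)^n$.

What is left is the same graph in $d-2$ dimensions, with a factor $e^2\xi/4\pi$ for each line and its inverse for each vertex. These are the Feynman rules of the action $\frac{4\pi}{e^2\xi}\int d^{d-2}y\,\{\frac12(\partial\theta)^2+U\}$.

\section*{Appendix B}
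\setcounter{section}{2}\setcounter{equation}{0}

We compute $f$ through two loops, starting in the bare Feynman gauge. We set $p^2=1$ and omit a factor $(4\pi)^{-d/2}$ per loop. The massless one-loop integral with indices $a,b$ is
\[
G(a,b)=\frac{\Gamma(\frac d2-a)\,\Gamma(\frac d2-b)\,\Gamma(a+b-\frac d2)}{\Gamma(a)\,\Gamma(b)\,\Gamma(d-a-b)}\,.
\]
We need
\begin{equation}
G=G(1,1)\,,\qquad T=G\,G(1,1+\eps)\,,\qquad J=G\,G(1,\eps)=-\frac{\eps\,T}{2-3\eps}\,,
\end{equation}
and the two-loop integral $P$ with five lines. It satisfies $\eps P=2(1-3\eps)T-(1-2\eps)G^2$ and $P=6\zeta(3)+O(\eps)$ \cite{CT}.

Write the propagator of $\varphi_0/\sqrt2$ as $1/(p^2-\Sigma)$. The vertices are $e_0(q+q')_\mu$, $-2e_0^2\delta_{\mu\nu}$ and $-2\lambda_0$. At one loop $\Sigma=2e_0^2G$. At two loops we express the numerators through the denominators and obtain the following coefficients of $e_0^4$:
\begin{center}
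\begin{tabular}{l|l}
nested photons & $4T+4J$\\
crossed photons & $P+T+4J+\frac32G^2$\\
vacuum polarization & $-2(1-\eps)T/[(1+\eps)(2-3\eps)]$\\
one seagull vertex at an end (two graphs) & $-3T-9J$\\
one seagull vertex in the middle & $-\frac92G^2$\\
two seagull vertices & $2d\,J$
\end{tabular}
\end{center}
The scalar sunset gives $2\lambda_0^2J$, and the graphs of order $e_0^2\lambda_0$ vanish. After adding the square of the one-loop term, the $e_0^4$ term of the propagator is
\begin{equation}
P+G^2+T\Big[2-\frac{\eps(7-4\eps)}{2-3\eps}-\frac{2(1-\eps)}{(1+\eps)(2-3\eps)}\Big]\,.\label{two}
\end{equation}

The Fourier transform of $(p^2)^{-1-j\eps}$ is
\[
D(y)\,\Big(\frac{y^2}4\Big)^{j\eps}\frac{\Gamma(1-\eps-j\eps)}{\Gamma(1+j\eps)\,\Gamma(1-\eps)}\,.
\]
Let $\alpha_0=\alpha(1+\alpha/3\eps+\dots)$ be the dimensionless bare coupling. Relative to $D(y)$, the transform amounts to
\begin{equation}
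e_0^2G\to\frac{\alpha_0\tau}{\eps(1-2\eps)}\,,\qquad
e_0^4T\to\frac{\alpha_0^2\tau^2}{2\eps^2(1-2\eps)(1-3\eps)}\,.
\end{equation}
It turns (\ref{two}) into $\alpha_0^2\tau^2\big(\frac3{2\eps^2}+\frac5\eps+\frac{47}4+6\zeta(3)+O(\eps)\big)$. By (\ref{lkf}), multiplication by $\ex^{\alpha_0\tau/\eps}$ takes us to the Landau gauge:
\begin{align}
Z_Lf={}&1+\alpha_0\tau\,\frac{3-2\eps}{\eps(1-2\eps)}\nonumber\\
&+\tau^2\Big[\alpha^2\Big(\frac4{\eps^2}+\frac9\eps+\frac{79}4+6\zeta(3)\Big)
-\bar\lambda^2\Big(\frac1{2\eps}+\frac{13}4\Big)+O(\eps)\Big]\,.
\end{align}
The poles are removed by
\begin{equation}
Z_L^{-1}=1-\frac{3\alpha}\eps+\alpha^2\Big(\frac4{\eps^2}+\frac5{3\eps}\Big)+\frac{\bar\lambda^2}{2\eps}\,.
\end{equation}
This gives (\ref{f1}). As a check, it reproduces the known anomalous dimension $\gamma_L=-3\alpha+\frac{10}3\alpha^2+\bar\lambda^2$ (see \cite{SSV}, where the opposite sign convention is used). The two-loop part of $\int_0^1f\,d\tau$ is
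\begin{equation}
\alpha^2\Big(\frac4{3\eps^2}-\frac2{3\eps}-\frac{49}{12}+2\zeta(3)\Big)
+\bar\lambda^2\Big(\frac1{3\eps}-\frac{13}{12}\Big)+O(\eps)\,.
\end{equation}
By (\ref{x}), the three-loop residue at $\xi=0$ is therefore $\alpha^3\big(2\zeta(3)-\frac{41}{12}\big)-\frac34\alpha\bar\lambda^2$. Multiplying by $2N=6$ and adding the terms from (\ref{tower}) gives (\ref{three}).

\end{document}
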